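\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\p}{\partial}
\newcommand{\dyn}{\mathrm{dyn}}
\newcommand{\err}{\mathrm{err}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of global regularity for wave maps]{A short proof of global regularity for wave maps from $\R^{3+1}$ to $\HH^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krieger's theorem that wave maps from $\R^{3+1}$ to the hyperbolic plane are globally smooth when the data are smooth, compactly supported and small in $\dot H^{3/2}$. In the Coulomb gauge the derivative of the map solves a Weyl equation with a single cubic term. We control this term, in a norm of finite $3/2$-variation, by two bilinear $L^2$ inequalities that are proved here by elementary means. The argument needs no null frame spaces, no decomposition in modulation, no bilinear restriction theory and no space-time estimate for the change of gauge.
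\end{abstract}

\maketitle

\section{Introduction}

A map $U$ from Minkowski space $\R^{n+1}$ to a Riemannian manifold is called a wave map when it is a critical point of $\int\langle\p^\alpha U,\p_\alpha U\rangle\,dx\,dt$. In a chart this means that
\begin{equation}\label{WM}
\p^\alpha\p_\alpha U^i+\Gamma^i_{jk}(U)\,\p^\alpha U^j\p_\alpha U^k=0 .
\end{equation}
The scaling of \eqref{WM} preserves the $\dot H^{n/2}\times\dot H^{n/2-1}$ norm of the data. The question is whether smooth data that are small in this norm produce smooth solutions for all time.

Tataru \cite{Ta1} settled the corresponding question in the smaller Besov space $\dot B^{n/2}_{2,1}$, and invented null frame spaces to reach $n=2,3$. Tao \cite{Tao1,Tao2} passed to the Sobolev space for spherical targets by combining such spaces with a microlocal change of gauge. More general targets were treated by Klainerman and Rodnianski \cite{KR} for $n\ge5$, and by Shatah and Struwe \cite{SS} and Nahmod, Stefanov and Uhlenbeck \cite{NSU} for $n\ge4$.

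The proof of Shatah and Struwe is very short. In the Coulomb gauge the connection has the form $A=\nabla^{-1}(\psi^2)$, where $\psi$ is the derivative of the map, and an endpoint Strichartz estimate places $A$ in $L^1_tL^\infty_x$. For $n=3$ this would call for the $L^2_tL^\infty_x$ estimate, which is false \cite{KM1,MS}.

The case of $n=3$ and the hyperbolic plane is due to Krieger \cite{Kr1}; see \cite{Kr2} for other surfaces and Tataru \cite{Ta2} for a large class of targets. Krieger combines the Coulomb gauge with the dynamic separation of \cite{KM2} and works in the spaces of Tataru and Tao. Most of his paper is devoted to two case analyses in frequency and modulation. One proves a trilinear null form estimate, and the other shows that the spaces are stable under the change of gauge. All the proofs of this theorem that we know use null frame spaces.

The work closest to ours in method is that of Candy and Herr \cite{CH1}, who recovered Tataru's Besov result using the spaces $U^p$ and $V^p$ of \cite{KoT,HHK}. They do not treat the Sobolev problem. Their key tool is an $L^2$ product estimate of Candy \cite{Ca} in which the high frequency factor need only lie in $V^2$, and which comes from bilinear restriction theory. In \cite{CH2} they treat the cubic Dirac equation with an atomic space of exponent below $2$, and our choice of norm is in the same spirit. Bejenaru \cite{Be} surveys these spaces and gives a counterpart of \cite{CH1} for Schr\"odinger maps.

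We keep from \cite{Kr1} the Coulomb gauge, the dynamic separation, and the Lorentz space bound for the resulting error term. All three are derived again below. The rest is replaced by the following observations.
\begin{enumerate}
\item The first order system for $\psi$ is a Weyl equation whose only nonlinear term is $A\psi$. There is no need to pass to a wave equation. Since $|\psi|$ is gauge invariant, there is also no need to undo the gauge.
\item A one-line identity moves the null form in $A$ onto a pair consisting of one factor of $A$ and the wave on which $A$ acts. The trilinear estimate then follows from two bilinear $L^2$ estimates and the Cauchy--Schwarz inequality.
\item In three dimensions the product estimate of Candy's type that we need has a short direct proof. It uses the $|t|^{-1}$ decay of waves, Hilbert's inequality, and a bisection in the manner of Christ and Kiselev \cite{CK}.
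\end{enumerate}
The last point is special to $n=3$, and we do not recover the two-dimensional results cited above.

We realize $\HH^2$ as the half-plane $\{(X,Y):Y>0\}$ with the metric $Y^{-2}(dX^2+dY^2)$. Data are called compactly supported if, outside some ball, the position is a fixed point of $\HH^2$ and the velocity is zero.

\begin{theorem}[Krieger \cite{Kr1}]\label{main}
There is an $\epsilon>0$ with the following property. If the data $(X,Y)(0)$, $\p_t(X,Y)(0)$ are smooth and compactly supported, and
\[
\Big\|\Big(\frac{\nabla(X,Y)}{Y},\frac{\p_t(X,Y)}{Y}\Big)(0)\Big\|_{\dot H^{1/2}(\R^3)}<\epsilon,
\]
then \eqref{WM} has a smooth solution $\R^{3+1}\to\HH^2$ with these data.
\end{theorem}

\section{Outline of the argument}

This section carries out all the algebra in the proof. Greek indices run over $0,\dots,3$, Latin indices run over $1,2,3$, and repeated indices are summed.

\subsection{Formulation of the problem}
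Put $Z=X+iY$. Then \eqref{WM} reads $\p^\alpha\p_\alpha Z=-iY^{-1}\p^\alpha Z\,\p_\alpha Z$. The functions $\phi_\alpha=\phi^1_\alpha+i\phi^2_\alpha=Y^{-1}\p_\alpha Z$ satisfy
\[
(\p_\alpha+i\phi^1_\alpha)\phi_\beta=Y^{-1}\p_\alpha\p_\beta Z+i\phi_\alpha\phi_\beta .
\]
The right side is symmetric in $\alpha,\beta$, and its Minkowski trace is zero. Hence
\begin{equation}\label{phi}
(\p_\alpha+i\phi^1_\alpha)\phi_\beta=(\p_\beta+i\phi^1_\beta)\phi_\alpha,\qquad
(\p_0+i\phi^1_0)\phi_0=(\p_j+i\phi^1_j)\phi_j .
\end{equation}
The real part of the first equation is $\p_\alpha\phi^1_\beta-\p_\beta\phi^1_\alpha=\im(\bar\phi_\alpha\phi_\beta)$.

In the unknowns $(X,\log Y)\in\R^2$, \eqref{WM} is a semilinear wave system with smooth nonlinearity. We use the classical local theory for such systems \cite[Chapter VI]{Ho}, in the following form. There is a unique smooth solution on a maximal interval $[0,T^*)$, and it is constant for $|x|\ge R+t$ if the data are supported in $|x|\le R$. If $T^*<\infty$, then $(X,\log Y)$ or its first derivatives are unbounded on $[0,T^*)\times\R^3$.

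Now $\p_\alpha\log Y=\phi^2_\alpha$ and $\p_\alpha X=Y\phi^1_\alpha$. If $\phi$ is bounded and $T^*<\infty$, integration in time bounds first $\log Y$ and then $X$, together with their first derivatives. Since time can be reversed, Theorem \ref{main} follows once we prove that
\begin{equation}\label{goal}
\sup_{[0,T^*)\times\R^3}|\phi|<\infty .
\end{equation}

\subsection{The Coulomb gauge}
Let $\Delta^{-1}\p_j$ denote convolution in space with $x_j/(4\pi|x|^3)$, and set
\[
\Phi=\Delta^{-1}\p_j\phi^1_j,\qquad \psi_\alpha=e^{i\Phi}\phi_\alpha,\qquad A_\alpha=\phi^1_\alpha-\p_\alpha\Phi,\qquad D_\alpha=\p_\alpha+iA_\alpha .
\]
The functions $\Phi$ and $A$ are real and smooth, $\psi$ is smooth and supported in $|x|\le R+t$, and $|\psi|=|\phi|$. Equations \eqref{phi} become
\begin{equation}\label{psi}
D_\alpha\psi_\beta=D_\beta\psi_\alpha,\qquad D_0\psi_0=D_j\psi_j .
\end{equation}
Since $A_\alpha=\Delta^{-1}\p_j(\p_j\phi^1_\alpha-\p_\alpha\phi^1_j)$, we have
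\begin{equation}\label{A}
A_\alpha=\Delta^{-1}\p_j\im(\bar\psi_j\psi_\alpha).
\end{equation}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. They are Hermitian and traceless, and $\sigma_j\sigma_k+\sigma_k\sigma_j=2\delta_{jk}$. We collect the $\psi_\alpha$ in the $2\times2$ matrix $\Psi=\psi_0+\psi_j\sigma_j$, whose entries determine them linearly. By \eqref{psi},
\[
(D_0-\sigma_kD_k)\Psi=(D_0\psi_0-\sigma_k\sigma_jD_k\psi_j)+\sigma_j(D_0\psi_j-D_j\psi_0)=0 .
\]
This is the Weyl equation. Let $R_j$ be the Fourier multiplier with symbol $\xi_j/|\xi|$. The operators $\Pi_\pm=\frac12(1\pm\sigma_jR_j)$ are complementary orthogonal projections, and $\sigma_k\p_k=i|\nabla|(\Pi_+-\Pi_-)$. Thus $\Psi=\Psi^++\Psi^-$, where $\Psi^\pm=\Pi_\pm\Psi$ solves
\begin{equation}\label{Weyl}
(\p_t\mp i|\nabla|)\Psi^\pm=\Pi_\pm G,\qquad G=-i(A_0-A_k\sigma_k)\Psi .
\end{equation}

\subsection{The dynamic separation}
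Following \cite{KM2,Kr1}, we split off the gradient part of $\psi$. Write $\psi=\varphi+\chi$ with $\varphi_0=\psi_0$ and $\varphi_j=R_jR_k\psi_k$. Then $\chi_0=0$, and \eqref{psi} gives
\begin{equation}\label{chi}
\chi_j=\Delta^{-1}\p_k(\p_k\psi_j-\p_j\psi_k)=-i\Delta^{-1}\p_k(A_k\psi_j-A_j\psi_k).
\end{equation}
Correspondingly we write
\[
A=A^{\dyn}+A^{\err},\qquad A^{\dyn}_\alpha=\Delta^{-1}\p_j\im(\bar\varphi_j\varphi_\alpha).
\]

From now on each wave carries a sign $\pm$, which records the flow $e^{\pm it|\nabla|}$ with which it is compared. Fourier multipliers and translations preserve the sign, and complex conjugation reverses it. On a wave of sign $\pm$ we set $\Omega_0=1$ and $\Omega_j=\pm R_j$. Since $\overline{R_jf}=-R_j\bar f$, we have $\overline{\Omega_\alpha u}=\Omega_\alpha\bar u$. The scalar waves
\[
z^\pm=\tfrac12\tr\Psi^\pm=\tfrac12(\psi_0\pm R_k\psi_k)
\]
have sign $\pm$, and $\varphi_\alpha=\Omega_\alpha z^++\Omega_\alpha z^-$.

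Define the null forms
\[
N_\alpha(u,v)=(\Omega_\alpha u)\,v-u\,\Omega_\alpha v ,
\]
so that $N_0=0$. Expanding both sides verifies the identities
\begin{align}
\Omega_ju\,\Omega_\alpha u'-\Omega_\alpha u\,\Omega_ju'&=N_j(u,\Omega_\alpha u')-N_\alpha(u,\Omega_ju'),\label{id1}\\
N_j(u,u')\,v&=N_j(u,v)\,u'-N_j(u',v)\,u .\label{id2}
\end{align}
Apply \eqref{id1} to $2i\im(\bar\varphi_j\varphi_\alpha)=\bar\varphi_j\varphi_\alpha-\bar\varphi_\alpha\varphi_j$. It shows that each $A^{\dyn}_\alpha$ is a finite linear combination of terms
\begin{equation}\label{Adyn}
\Delta^{-1}\p_kN_j(u,u'),\qquad u\in\{\overline{z^+},\overline{z^-}\},\quad u'\in\{\Omega_\beta z^+,\Omega_\beta z^-\}.
\end{equation}

\subsection{The bootstrap}
We shall estimate \eqref{Weyl} by duality, so the task is to bound $\iint A\,v\,w$, where $v$ is a component of the solution and $w$ is a piecewise free wave. The part $A^{\err}$ is at least quartic and lies in $L^1_tL^\infty_x$. For $A^{\dyn}$ we use \eqref{id2} to pair one factor with $v$ and the other with $w$, and we put both pairs in $L^2$. The resulting inequality holds both at the critical regularity and in $\dot H^2$. The first case closes a continuity argument, and the second gives \eqref{goal}.

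\section{Technical preparations}

\subsection*{Notation}
Space-time norms are taken over $[0,T]\times\R^3$, and $\|\cdot\|_2$ is the norm of $L^2(\R^3)$. No implicit constant depends on $T$. The letters $\lambda,\mu,\nu$ denote elements of $2^{\mathbf Z}$. A function \emph{has frequency $\lambda$} if its spatial Fourier transform is supported in $\lambda/2\le|\xi|\le2\lambda$. We fix Littlewood--Paley projections $P_\lambda$ to frequency $\lambda$, with smooth nonnegative symbols that sum to $1$. We write $v_\lambda=P_\lambda v$, $v_{\ge\lambda}=\sum_{\nu\ge\lambda}v_\nu$ and $v_{<\lambda}=v-v_{\ge\lambda}$. Matrices carry the Hilbert--Schmidt norm, and scalar estimates are applied to them entry by entry.

\subsection*{The spaces}
For $v\in C([0,T];L^2)$ of sign $\pm$, put $\tilde v(t)=e^{\mp it|\nabla|}v(t)$ and
\[
\|v\|_V=\|v(0)\|_2+\sup_{0=t_0<\dots<t_n=T}\Big(\sum_{k=1}^n\|\tilde v(t_k)-\tilde v(t_{k-1})\|_2^{3/2}\Big)^{2/3}.
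\]
This dominates $\|v\|_{L^\infty_tL^2_x}$. We also put
\[
\|v\|_{S^s}=\Big(\sum_\lambda\lambda^{2s}\|v_\lambda\|_V^2\Big)^{1/2}.
\]
A \emph{step wave} of sign $\pm$ is a function
\[
w=\sum_{k=1}^n\mathbf 1_{I_k}(t)\,e^{\pm it|\nabla|}g_k,
\]
where $I_1,\dots,I_n$ are disjoint subintervals of $[0,T]$, listed from left to right, and $g_k\in L^2$. We write $\|w\|_{\ell^3}=(\sum_k\|g_k\|_2^3)^{1/3}$. All these norms are invariant under spatial translation and complex conjugation. They do not increase under spatial Fourier multipliers whose symbols are bounded by $1$.

\subsection*{The main estimates}
The next lemma and the two propositions below are proved in Section \ref{tech}. The lemma is a standard part of the theory of variation norms \cite{KoT,HHK}.

\begin{lemma}\label{V}
Let $v$ have sign $\pm$.

\textup{(a)} If $(\p_t\mp i|\nabla|)v=G\in L^1_tL^2_x$, then
\[
\|v\|_V=\|v(0)\|_2+\sup_w\Big|\iint G\bar w\,dx\,dt\Big|,
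\]
where $w$ ranges over the step waves of sign $\pm$ with $\|w\|_{\ell^3}\le1$.

\textup{(b)} Let $L(t)$ be a uniformly bounded, strongly measurable family of linear maps from $L^2$ to a Hilbert space $\mathcal H$. If $\|L(t)e^{\pm it|\nabla|}f\|_{L^2_t\mathcal H}\le C_0\|f\|_2$ for all $f$, then $\|L(t)v(t)\|_{L^2_t\mathcal H}\lesssim C_0\|v\|_V$. The same is true if both $f$ and $v$ are required to have frequency $\lambda$.
\end{lemma}

In the remaining statements the signs of the waves are arbitrary, and nothing is assumed about the frequencies of $v$ and $w$.

\begin{proposition}[Bilinear estimates]\label{bil}
Partition frequency space into a grid of cubes $c$ of side $\mu$, and let $P_c$ be the multiplier with symbol $\mathbf 1_c$. Let $u$ have frequency $\lambda$, let $w$ be a step wave, and put $r=\min(\mu,\lambda)$. Then
\begin{align}
\Big(\sum_c\|N_j(P_cu,v)\|_{L^2}^2\Big)^{1/2}&\lesssim r\,\|u\|_V\|v\|_V,\label{B1}\\
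\Big(\sum_c\|(P_cu)\,w\|_{L^2}^2\Big)^{1/2}&\lesssim (r\lambda)^{1/2}\|u\|_V\|w\|_{\ell^3}.\label{B2}
\end{align}
\end{proposition}

We shall twice use the following case of Schur's test:
\begin{equation}\label{Schur}
\sum_{\lambda\le\lambda'}\lambda\|u_\lambda\|_V\|u'_{\lambda'}\|_V\lesssim\|u\|_{S^{1/2}}\|u'\|_{S^{1/2}}.
\end{equation}

\begin{corollary}\label{cor}
If $u$ has frequency $\lambda$, then $\|uw\|_{L^2}\lesssim\lambda\|u\|_V\|w\|_{\ell^3}$. For every $v$ we have $\|v\|_{L^4}\lesssim\|v\|_{S^{1/2}}$.
\end{corollary}

\begin{proof}
The first bound is \eqref{B2} with $\mu=\lambda$, when only $O(1)$ cubes contribute. A free wave is a step wave with one step, so Lemma \ref{V}(b) gives $\|uv\|_{L^2}\lesssim\lambda\|u\|_V\|v\|_V$. Now apply \eqref{Schur} to $\|v\|_{L^4}^2\le2\sum_{\lambda\le\lambda'}\|v_\lambda v_{\lambda'}\|_{L^2}$.
\end{proof}

\begin{proposition}[Trilinear estimate]\label{tri}
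For every step wave $w$,
\[
\big\|[\Delta^{-1}\p_kN_j(u,u')]\,v\,w\big\|_{L^1}\lesssim\|u\|_{S^{1/2}}\|u'\|_{S^{1/2}}\|v\|_V\|w\|_{\ell^3}.
\]
\end{proposition}

\subsection*{Lorentz spaces}
We need three inequalities of O'Neil \cite{ON} on $\R^3$. The first is H\"older's inequality $L^{p_1,q_1}\cdot L^{p_2,q_2}\subset L^{p,q}$, valid when $\frac1p=\frac1{p_1}+\frac1{p_2}<1$ and $\frac1q=\frac1{q_1}+\frac1{q_2}\le1$. The other two say that $\mathcal If=|x|^{-2}*f$ is bounded as a map
\[
\mathcal I:L^{p,q}\to L^{3p/(3-p),q}\quad(1<p<3),\qquad \mathcal I:L^{3,1}\to L^\infty .
\]

\section{Proof of Theorem \ref{main}}

We begin with the data. This is the only place where the factor $e^{i\Phi}$ has to be estimated.

\begin{lemma}\label{data}
If $\epsilon\le1$, then $\|\psi(0)\|_{\dot H^{1/2}}\lesssim\epsilon$.
\end{lemma}

\begin{proof}
At $t=0$ we have $\|\nabla\Phi\|_{L^3}\lesssim\|\phi\|_{L^3}\lesssim\|\phi\|_{\dot H^{1/2}}\lesssim\epsilon$. Therefore
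\[
\|\nabla(e^{i\Phi}f)\|_2\le\|\nabla f\|_2+\|\nabla\Phi\|_{L^3}\|f\|_{L^6}\lesssim\|\nabla f\|_2 .
\]
So multiplication by $e^{i\Phi}$ is bounded on $L^2$ and on $\dot H^1$, and by interpolation on $\dot H^{1/2}$.
\end{proof}

For $T<T^*$ and $s\in\{\frac12,2\}$ define
\[
a_\lambda=\|\Psi^+_\lambda\|_V+\|\Psi^-_\lambda\|_V,\qquad M_s=\Big(\sum_\lambda\lambda^{2s}a_\lambda^2\Big)^{1/2},\qquad M=M_{1/2}.
\]
At $T=0$ we have $M_s\sim\|\psi(0)\|_{\dot H^s}$. By Lemma \ref{V}(a), $a_\lambda$ is nondecreasing in $T$ and grows by at most $2\int_T^{T'}\|P_\lambda G\|_2\,dt$ between $T$ and $T'$. Since $G$ is smooth and supported in $|x|\le R+t$, it follows that $M_s$ is finite and continuous on $[0,T^*)$.

\begin{proposition}\label{boot}
There is an absolute constant $C$ such that, for $s\in\{\frac12,2\}$ and all $T<T^*$,
\begin{equation}\label{apriori}
M_s\le C\|\psi(0)\|_{\dot H^s}+C(M^2+M^4)M_s .
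\end{equation}
\end{proposition}

\begin{proof}
Corollary \ref{cor}, applied to $\Psi^\pm$ and $\Psi^\pm_{\ge\lambda}$, gives
\begin{equation}\label{L4}
\|\psi\|_{L^4}\lesssim M,\qquad\|\psi_{\ge\lambda}\|_{L^4}\lesssim\lambda^{1/2-s}M_s .
\end{equation}
Apply $P_\lambda$ to \eqref{Weyl}, use Lemma \ref{V}(a), and move $P_\lambda\Pi_\pm$ onto the test wave. We obtain
\[
a_\lambda\lesssim\|\psi_\lambda(0)\|_2+\sup\Big|\iint A_\alpha\,v\,w\,dx\,dt\Big| .
\]
The supremum is over all $\alpha$, all entries $v$ of $\Psi^+$ and $\Psi^-$, and all scalar step waves $w$ of frequency $\lambda$ with $\|w\|_{\ell^3}\le1$. We split the integral as
\[
\mathrm I+\mathrm{II}+\mathrm{III}=\iint A^{\dyn}_\alpha v_{\ge\lambda/8}\,w+\iint A^{\err}_\alpha v_{\ge\lambda/8}\,w+\iint A_\alpha v_{<\lambda/8}\,w .
\]

\smallskip\noindent\textbf{Treating I.}
The waves $u,u'$ in \eqref{Adyn} have $S^{1/2}$ norm $O(M)$. By Proposition \ref{tri},
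\[
|\mathrm I|\lesssim M^2\|v_{\ge\lambda/8}\|_V\le M^2\sum_{\nu\ge\lambda/8}a_\nu .
\]

\smallskip\noindent\textbf{Treating II.}
Here we follow \cite{Kr1}. From \eqref{A}, \eqref{chi} and the definition of $A^{\err}$ we have the pointwise bounds
\[
|A|\lesssim\mathcal I(|\psi|^2),\qquad|\chi|\lesssim\mathcal I(|A||\psi|),\qquad|A^{\err}|\lesssim\mathcal I\big(|\chi|(|\psi|+|\varphi|)\big).
\]
Fix $t$ and put $\rho=\|\psi(t)\|_{L^4_x}$. The Riesz transforms are bounded on $L^4$, so $\|\varphi(t)\|_{L^4_x}\lesssim\rho$. O'Neil's inequalities give in turn
\begin{gather*}
\|A\|_{L^{6,2}}\lesssim\rho^2,\qquad\||A||\psi|\|_{L^{12/5,4/3}}\lesssim\rho^3,\qquad\|\chi\|_{L^{12,4/3}}\lesssim\rho^3,\\
\||\chi|(|\psi|+|\varphi|)\|_{L^{3,1}}\lesssim\rho^4,\qquad\|A^{\err}\|_{L^\infty}\lesssim\rho^4 .
\end{gather*}
Hence $\|A^{\err}\|_{L^1_tL^\infty_x}\lesssim M^4$ by \eqref{L4}. Placing the other two factors in $L^\infty_tL^2_x$, we get
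\[
|\mathrm{II}|\lesssim M^4\sum_{\nu\ge\lambda/8}a_\nu .
\]

\smallskip\noindent\textbf{Treating III.}
The product $v_{<\lambda/8}\,w$ has Fourier support in $|\xi|\ge3\lambda/8$. So we may replace $A$ by its projection $A'$ to that region. In \eqref{A}, the product of two factors $\psi_{<\lambda/8}$ has Fourier support in $|\xi|\le\lambda/4$ and does not contribute to $A'$. By Plancherel's theorem and \eqref{L4},
\[
\|A'\|_{L^2}\lesssim\lambda^{-1}\big(\|\psi\|_{L^4}+\|\psi_{\ge\lambda/8}\|_{L^4}\big)\|\psi_{\ge\lambda/8}\|_{L^4}\lesssim\lambda^{-1/2-s}MM_s .
\]
Corollary \ref{cor} gives $\|v_\nu w\|_{L^2}\lesssim\nu a_\nu$, and therefore
\[
|\mathrm{III}|\lesssim\lambda^{-1/2-s}MM_s\sum_{\nu<\lambda/8}\nu a_\nu .
\]

\smallskip
Adding the three bounds, we find
\begin{align*}
\lambda^sa_\lambda\lesssim\lambda^s\|\psi_\lambda(0)\|_2&+(M^2+M^4)\sum_{\nu\ge\lambda/8}(\lambda/\nu)^s\,\nu^sa_\nu\\
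&+MM_s\sum_{\nu<\lambda/8}(\nu/\lambda)^{1/2}\,\nu^{1/2}a_\nu .
\end{align*}
Taking the $\ell^2$ norm in $\lambda$ and using Young's inequality gives \eqref{apriori}.
\end{proof}

We can now finish the proof of the theorem. By Lemma \ref{data} and \eqref{apriori} with $s=\frac12$, there is an absolute constant $C_1$ such that $M\le C_1\epsilon$ at $T=0$, and $M\le C_1\epsilon+C(M^3+M^5)$ for all $T<T^*$. If $\epsilon$ is small enough, the continuity of $M$ forces $M\le2C_1\epsilon$ on all of $[0,T^*)$, and then $C(M^2+M^4)\le\frac12$. Since $M_2$ is finite, \eqref{apriori} with $s=2$ gives $M_2\le2C\|\psi(0)\|_{\dot H^2}$. By Bernstein's inequality,
\[
\|\phi\|_{L^\infty}=\|\psi\|_{L^\infty}\lesssim\sum_\lambda\lambda^{3/2}a_\lambda\lesssim M+M_2\lesssim\epsilon+\|\psi(0)\|_{\dot H^2},
\]
uniformly in $T<T^*$. This is \eqref{goal}, and Theorem \ref{main} follows. \qed

\section{Proof of the technical estimates}\label{tech}

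\subsection{The trilinear estimate}
We deduce Proposition \ref{tri} from Proposition \ref{bil}. Normalize $\|v\|_V=\|w\|_{\ell^3}=1$ and expand
\[
N_j(u,u')=\sum_{\lambda,\lambda',\mu}P_\mu N_j(u_\lambda,u'_{\lambda'}).
\]
The series converges in $L^{3/2}_x$ for each $t$, because $\dot H^{1/2}\subset L^3$. As $\Delta^{-1}\p_k$ maps $L^{3/2}$ to $L^3$, Fatou's lemma lets us estimate term by term. Since $N_j$ is antisymmetric, we may assume $\lambda\le\lambda'$. A term then vanishes unless
\[
\text{(i)}\quad\lambda'\le8\lambda\ \text{ and }\ \mu\lesssim\lambda,\qquad\text{or}\qquad\text{(ii)}\quad\lambda'>8\lambda\ \text{ and }\ \mu\sim\lambda'.
\]

Split $u_\lambda$ and $u'_{\lambda'}$ into cubes of side $\mu$, as in \cite{KlT}. Cubes $c,c'$ contribute only if $\operatorname{dist}(c,-c')\le2\mu$, and we then write $c\sim c'$. Each cube is related in this way to $O(1)$ others. The operator $\Delta^{-1}\p_kP_\mu$ is convolution with a kernel of $L^1$ norm $O(\mu^{-1})$. Hence
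\[
\big\|[\Delta^{-1}\p_kP_\mu N_j(u_\lambda,u'_{\lambda'})]\,v\,w\big\|_{L^1}\lesssim\mu^{-1}\sup_{y\in\R^3}\sum_{c\sim c'}\|N_j(u_c,u'_{c'})\,v\,w\|_{L^1},
\]
where $u_c=P_cu_\lambda(t,\cdot-y)$ and $u'_{c'}=P_{c'}u'_{\lambda'}(t,\cdot-y)$. By \eqref{id2},
\[
\|N_j(u_c,u'_{c'})\,v\,w\|_{L^1}\le\|N_j(u_c,v)\|_{L^2}\|u'_{c'}w\|_{L^2}+\|N_j(u'_{c'},v)\|_{L^2}\|u_cw\|_{L^2}.
\]
Put $r=\min(\mu,\lambda)$ and $r'=\min(\mu,\lambda')$. Apply the Cauchy--Schwarz inequality to the sum over $c\sim c'$, followed by \eqref{B1} and \eqref{B2}. The term indexed by $\lambda,\lambda',\mu$ is then bounded by a constant times
\[
\mu^{-1}\big(r\sqrt{r'\lambda'}+r'\sqrt{r\lambda}\,\big)\,\|u_\lambda\|_V\|u'_{\lambda'}\|_V .
\]
In case (i) the coefficient is $O(\sqrt{\mu\lambda})$, and its sum over $\mu\lesssim\lambda$ is $O(\lambda)$. In case (ii) it is $O(\lambda)$, and only $O(1)$ values of $\mu$ occur. The proposition now follows from \eqref{Schur}. \qed

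\subsection{The bilinear estimates}
We prove Proposition \ref{bil} in four steps. Throughout we use the fact that the boundary of a convex set in $\R^3$ has area at most $4\pi\rho^2$ inside any ball of radius $\rho$.

\medskip\noindent\textbf{Step 1: free waves.}
Let $u=e^{\pm it|\nabla|}f$ and $v=e^{\pm'it|\nabla|}g$. Assume that $\hat f$ is supported in a ball $B$ of radius $O(r)$ contained in $\{|\eta|\lesssim\lambda\}$, where $r\le\lambda$. We claim that
\begin{equation}\label{free}
\|N_j(u,v)\|_{L^2}\lesssim r\|f\|_2\|g\|_2,\qquad\|uv\|_{L^2}\lesssim(r\lambda)^{1/2}\|f\|_2\|g\|_2 .
\end{equation}
The method is the classical one of \cite{KM1,FK}. Up to a constant, the spatial Fourier transform of either expression is
\[
\int e^{ith(\eta)}m(\eta)\hat f(\eta)\hat g(\xi-\eta)\,d\eta,\qquad h(\eta)=\pm|\eta|\pm'|\xi-\eta| .
\]
Here $m=1$ for the product and $m=\p h/\p\eta_j$ for the null form. For $\xi\ne0$, the gradient $\nabla h$ is nonzero off the line $\R\xi$. Use the coarea formula, Plancherel's theorem in $t$, and the Cauchy--Schwarz inequality on each level set of $h$. The square of the $L^2$ norm is then at most a constant times $\|f\|_2^2\|g\|_2^2$ times the essential supremum over $(\tau,\xi)$ of
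\[
J=\int_{B\cap\{h=\tau\}}\frac{|m|^2}{|\nabla h|}\,dS .
\]
For almost every $\tau$ the level set is empty, an ellipsoid, or one sheet of a two-sheeted hyperboloid. Its area in $B$ is therefore $O(r^2)$. For the null form we have $|m|^2/|\nabla h|\le|\nabla h|\le2$, so $J\lesssim r^2$.

For the product, conjugating a factor does not change $|uv|$, so we may take both signs to be $+$. Put $a=|\eta|$ and $b=|\xi-\eta|$, so that $a+b=\tau$ on the level set. The law of cosines gives $|\nabla h|^2=(\tau^2-|\xi|^2)/(ab)$. If $|\xi|\le\tau/2$, this is at least $3$, and so $J\lesssim r^2\le r\lambda$. If $|\xi|>\tau/2$, let $\theta$ be the angle around the axis $\R\xi$. Then $d\eta=ab|\xi|^{-1}\,da\,db\,d\theta$, so that
\[
\frac{dS}{|\nabla h|}=\frac{a(\tau-a)}{|\xi|}\,da\,d\theta\le2a\,da\,d\theta .
\]
On $B$ the variable $a$ is $O(\lambda)$ and ranges over an interval of length $O(r)$. Thus $J\lesssim r\lambda$, and \eqref{free} is proved.

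\medskip\noindent\textbf{Step 2: decay.}
Fix a cube $c$ and let $E=c\cap\{\lambda/2\le|\xi|\le2\lambda\}$, a set of diameter $O(r)$. Choose a symbol $0\le p\le1$ that equals $1$ on $E$, is supported within distance $r/4$ of $E$, and satisfies $|\p^\beta p|\lesssim_\beta r^{-|\beta|}$. Let $P$ be the corresponding multiplier. We need the kernel bound of Klainerman and Tataru \cite{KlT},
\begin{equation}\label{disp}
\|e^{it|\nabla|}P^2\|_{L^1\to L^\infty}\lesssim r\lambda/|t|\qquad(t\ne0),
\end{equation}
which in three dimensions can be read off from Kirchhoff's formula.

Let $K$ be the kernel of $P^2$. Since $|\xi|\sim\lambda$ on the support of $p$,
\[
|K|+\lambda^{-1}|\nabla K|+\lambda^{-1}\big||\nabla|K\big|\lesssim r^3(1+r|x|)^{-3}.
\]
By the area bound, the right side has integral $O(r)$ over every sphere. Hence
\[
e^{it|\nabla|}K(x)=\frac1{4\pi t^2}\int_{|y|=|t|}\big[K(x+y)+y\cdot\nabla K(x+y)+it\,(|\nabla|K)(x+y)\big]\,dS(y)
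\]
is $O(rt^{-2}+r\lambda|t|^{-1})$. This proves \eqref{disp} for $|t|\ge1/\lambda$. For $|t|<1/\lambda$ the trivial bound $O(r^3)$ is enough.

\medskip\noindent\textbf{Step 3: one free wave and one step wave.}
Let $u=e^{\pm it|\nabla|}f$ with $\hat f$ supported in $E$. We claim that
\begin{equation}\label{step}
\|uw\|_{L^2}\lesssim(r\lambda)^{1/2}\|f\|_2\|w\|_{\ell^3}
\end{equation}
for every step wave $w$. For $\Theta\in L^2([0,T]\times\R^3)$ put
\[
\Lambda_w=\int_0^Te^{\mp it|\nabla|}P(\Theta\bar w)(t)\,dt .
\]
Since $f=Pf$, we have $\iint uw\bar\Theta=\langle f,\Lambda_w\rangle$. So it suffices to find an absolute constant $C_*$ such that, for all $\Theta$ and $w$,
\begin{equation}\label{dual}
\|\Lambda_w\|_2^2\le C_*\,r\lambda\,\|w\|_{\ell^3}^2\|\Theta\|_{L^2}^2 .
\end{equation}

We use two facts. First, if $w$ has a single step, then \eqref{dual} holds with some absolute constant. This is the dual form of the second estimate in \eqref{free}, applied to data in the range of $P$.

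Second, let $w'$ and $w''$ be step waves with $\ell^3$ norm at most $1$, where $w'$ vanishes after some time $t_0$ and $w''$ vanishes before $t_0$. We have $\|(\Theta\bar w')(s)\|_{L^1_x}\le\|\Theta(s)\|_2$, and likewise for $w''$. So \eqref{disp} gives
\begin{equation}\label{cross}
|\langle\Lambda_{w'},\Lambda_{w''}\rangle|\lesssim r\lambda\iint_{s<t_0<t}\frac{\|\Theta(s)\|_2\|\Theta(t)\|_2}{t-s}\,ds\,dt\lesssim r\lambda\|\Theta\|_{L^2}^2 .
\end{equation}
The last step is Hilbert's inequality, which says that the kernel $(s+t)^{-1}$ defines a bounded operator on $L^2(0,\infty)$.

We now prove \eqref{dual} by induction on the number of steps, the case of no steps being trivial. Normalize $\sum_k\|g_k\|_2^3=1$, and let $l$ be the first index with $\sum_{k\le l}\|g_k\|_2^3\ge\frac12$. Write $w=w_-+w_0+w_+$, where the three terms consist of the steps with $k<l$, $k=l$ and $k>l$. Both $w_-$ and $w_+$ have fewer steps than $w$, and both have $\ell^3$ norm at most $2^{-1/3}$. Apply the inductive hypothesis to each of them, with $\Theta$ restricted to the times before and after $I_l$ respectively. Since these sets of times are disjoint,
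\[
\|\Lambda_{w_-}\|_2^2+\|\Lambda_{w_+}\|_2^2\le2^{-2/3}C_*\,r\lambda\|\Theta\|_{L^2}^2 .
\]
The other terms in the expansion of $\|\Lambda_{w_-}+\Lambda_{w_0}+\Lambda_{w_+}\|_2^2$ are $\|\Lambda_{w_0}\|_2^2$ and the cross terms. By the two facts above, they total at most $C'r\lambda\|\Theta\|_{L^2}^2$, where $C'$ is absolute and does not depend on $C_*$. The induction closes with $C_*=C'/(1-2^{-2/3})$. This proves \eqref{step}.

\medskip\noindent\textbf{Step 4: transfer.}
Let $u=e^{\pm it|\nabla|}f$ have frequency $\lambda$. Apply the first estimate in \eqref{free} and the estimate \eqref{step} to each $P_cu$, and use $\sum_c\|P_cf\|_2^2=\|f\|_2^2$. This gives \eqref{B1} for free $u$ and $v$, and \eqref{B2} for free $u$.

We remove these restrictions by Lemma \ref{V}(b), with $\mathcal H=\ell^2_cL^2_x$. For \eqref{B2}, take $L(t)f=((P_cf)\,w(t))_c$. For \eqref{B1}, first fix a free wave $v$ and take $L(t)f=(N_j(P_cf,v(t)))_c$. Then fix a general $u$ and take $L(t)g=(N_j(P_cu(t),g))_c$. In each case $L(t)$ is uniformly bounded, by Bernstein's inequality for the factor of frequency $\lambda$. \qed

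\subsection{Proof of Lemma \ref{V}}
(a) By Duhamel's formula,
\[
\big\langle\tilde v(t_k)-\tilde v(t_{k-1}),g_k\big\rangle=\int_{t_{k-1}}^{t_k}\big\langle G(t),e^{\pm it|\nabla|}g_k\big\rangle\,dt .
\]
Sum over $k$ and use the duality between $\ell^{3/2}(L^2)$ and $\ell^3(L^2)$.

(b) Normalize $\|v\|_V=1$ and fix $n\ge0$. Put $t_0=0$, and let $t_k$ be the first time after $t_{k-1}$ at which $\|\tilde v(t_k)-\tilde v(t_{k-1})\|_2=2^{-n}$. There are at most $2^{3n/2}$ such times. Let $v^{(n)}$ be the step wave equal to $e^{\pm it|\nabla|}\tilde v(t_k)$ from $t_k$ until the next of these times, or until $T$ if there is none. Then $\|v-v^{(n)}\|_{L^\infty_tL^2_x}\le2^{-n}$.

With $v^{(-1)}=0$, the difference $v^{(n)}-v^{(n-1)}$ is a step wave with $O(2^{3n/2})$ steps, each of norm $O(2^{-n})$. Apply the hypothesis on each step and add the squares. This gives
\[
\|L(t)(v^{(n)}-v^{(n-1)})\|_{L^2_t\mathcal H}\lesssim C_0\,2^{3n/4}\,2^{-n}=C_0\,2^{-n/4},
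\]
and summing over $n$ proves the estimate. If $v$ has frequency $\lambda$, then so does every $v^{(n)}$, which gives the last assertion. \qed

\end{document}
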